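\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp maximal estimates by optional stopping]
{Sharp maximal $L^p$-estimates for martingales by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G40, 60G44}
\keywords{Supermartingale, maximal inequality, optional stopping, best constant}

\begin{abstract}
Let $0<p<1$ and let $X$ be a supermartingale with $X_0=0$ and no negative
jumps. Ba\~nuelos and Os\c ekowski found the best constants in the
$L^p$-estimates of $X$, $\sup_t X_t$ and $\sup_t|X_t|$ in terms of
$\inf_t X_t$. We give a short proof of their three theorems which uses no
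stochastic calculus. The inequalities follow from optional stopping and
Fubini's theorem. Their sharpness for stopped Brownian motion follows from
the equality case of the same argument, applied to one family of
stopping times.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F,\Pro)$ be a complete probability space with a filtration
$(\F_t)_{t\geq0}$, where $\F_0$ contains the null sets. Let
$X=(X_t)_{t\geq 0}$ be a supermartingale with $X_0=0$, whose paths are
right-continuous and have left limits. Its maximal processes are
$$ M_t^+=\sup_{s\leq t}X_s,\qquad M_t^-=\inf_{s\leq t}X_s,\qquad
M_t=\sup_{s\leq t}|X_s|.$$
For a process $Z$ we write $\|Z\|_p=\sup_{t\geq0}(\E|Z_t|^p)^{1/p}$.
Throughout, $0<p<1$.

Using good-$\lambda$ inequalities, Burkholder \cite{Bur} showed that for
continuous martingales $\|M\|_p$ is at most a constant multiple of
$\|M^-\|_p$. Scheutzow \cite{Sch}, on the way to a stochastic Gronwall lemma,
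gave an elementary proof for continuous local martingales of the explicit, but
not sharp, bound
$$\|M^+\|_p^p\leq \Big(4\wedge\frac1p\Big)\frac{\pi p}{\sin\pi p}\,\|M^-\|_p^p .$$
The best constants were identified by Ba\~nuelos and Os\c ekowski \cite{BO}.
To describe them, put
$$ q=\frac1p-1 .$$
Let $p_0=0.1945\ldots$ be the value of $p$ for which $q-1=q^{1-p}$, and let
$\alpha_p$ be the positive root of
\begin{equation}\label{alpha}
(1-p)\big(\alpha^{1/(1-p)}+1\big)=\alpha+1 .
\end{equation}
(Existence and uniqueness of both numbers are checked in \S\ref{terminal}.) Set
$$ C_p=\begin{cases} q & \text{if } p\leq p_0,\\
(1+\alpha_p^{-1})^{1/p} & \text{if } p>p_0,\end{cases}$$
and
$$ c_p=K(q)^{1/p},\qquad \mathfrak c_p=K(q\vee1)^{1/p},\qquad\text{where}\quad
K(\gamma)=\gamma^p+\int_\gamma^\infty\frac{s^{p-1}}{1+s}\dd s .$$
Our purpose is to give a simple proof of the following three results.

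\begin{theorem}[Ba\~nuelos and Os\c ekowski \cite{BO}]
If $X$ has no negative jumps, then
\begin{equation}\label{main1}
\|X\|_p\leq C_p\|M^-\|_p .
\end{equation}
No smaller constant works, even for stopped Brownian motion.
\end{theorem}

\begin{theorem}[Ba\~nuelos and Os\c ekowski \cite{BO}]
If $X$ has no negative jumps, then
\begin{equation}\label{main2}
\|M^+\|_p\leq c_p\|M^-\|_p .
\end{equation}
No smaller constant works, even for stopped Brownian motion.
\end{theorem}

\begin{theorem}[Ba\~nuelos and Os\c ekowski \cite{BO}]
If $X$ has no negative jumps, then
\begin{equation}\label{main3}
\|M\|_p\leq \mathfrak c_p\|M^-\|_p .
\end{equation}
No smaller constant works, even for stopped Brownian motion.
\end{theorem}

Let us comment on the method and its sources. The proof in \cite{BO} applies
It\^o's formula with jumps and the Doob--Meyer decomposition to three special
functions, two of them of three variables. Sharpness is obtained there in four
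separate cases, from inductively defined sequences of stopping times. Here
everything comes from one consequence of optional stopping, Lemma \ref{key},
used with three different weights. A power weight gives \eqref{main1}. A second
weight gives the tail bound \eqref{tail}, which replaces both functions of
three variables and integrates to \eqref{main2} and \eqref{main3}. A third gives
the distribution of the extremal examples.

The ingredients are classical. The stopping argument in Lemma \ref{key} is the
one behind Lenglart's domination inequality \cite{Len}, and \eqref{tail} is a
weighted variant of his tail estimate. The lemma itself expresses the
supermartingale property of the processes of Az\'ema and Yor \cite{AY}; for its
equality case see Rogers \cite{Rog} and Ob\l\'oj and Yor \cite{OY}. From
\cite{BO} we keep the tangent line in \S\ref{terminal} and the shape of the
examples, of which ours are a continuous version. The distribution in Lemma
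\ref{law} is a case of a formula of Lehoczky \cite{Leh}; see \cite{OY} for its
derivation from Az\'ema--Yor martingales. A truncated example with a critical
tail, as in \S\ref{last}, was used by Geiss and Scheutzow \cite{GS} to show that
Lenglart's inequality is sharp. None of these results is assumed below.

The inequalities are proved in Section \ref{proofs} and their sharpness in
Section \ref{sharp}. For the applications to harmonic functions we refer to
\cite{BO}.

\section{Proofs of \eqref{main1}, \eqref{main2} and \eqref{main3}}\label{proofs}

Stopping times are taken with respect to $(\F_{t+})_{t\geq0}$. We use the
optional stopping theorem in the following form (see \cite[\S1.3]{KS}):
$\E X_T\leq0$ for every bounded stopping time $T$, and if $X$ is a bounded
martingale, then $\E X_T=0$ for every finite stopping time $T$. We agree that
$0\cdot\infty=0$.

Suppose that $X$ has no negative jumps, and put
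$$ A=-M^-,\qquad Y=X+A\geq0,\qquad \sigma_a=\inf\{t:A_t\geq a\}.$$
The process $A$ is adapted, nondecreasing and right-continuous, with $A_0=0$.
Since $-X_t\leq -X_{t-}\leq A_{t-}$ for $t>0$, it is in fact continuous.

\begin{lemma}\label{key}
Let $\varphi:[0,\infty)\to[0,\infty]$ be nonincreasing and right-continuous,
with limit $0$ at infinity. Then for every bounded stopping time $T$,
\begin{equation}\label{keyin}
\E\,\big[Y_T\,\varphi(A_T)\big]\leq \E\int_0^{A_T}\varphi(a)\dd a .
\end{equation}
If $X$ is a bounded continuous martingale, then equality holds for every finite
stopping time $T$.
\end{lemma}

\begin{proof}
Let $a\geq 0$. By the continuity of $A$, we have $\{A_T<a\}=\{T<\sigma_a\}$ and
$A_{T\wedge\sigma_a}=A_T\wedge a$. Since $Y\geq0$, optional stopping gives
$$ \E\,\big[Y_T1_{\{A_T<a\}}\big]\leq \E Y_{T\wedge\sigma_a}\leq \E(A_T\wedge a).$$
For a bounded continuous martingale both steps are equalities, because
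$Y_{\sigma_a}=0$ on $\{\sigma_a<\infty\}$. This proves the lemma for
$\varphi=1_{[0,a)}$. In general, $\varphi=\int_0^\infty1_{\{\varphi>u\}}\dd u$
and each set $\{\varphi>u\}$, $u>0$, has the form $[0,a)$, so it suffices to
integrate over $u$.
\end{proof}

\subsection{Proof of \eqref{main1}}\label{terminal}
We first express $C_p$ through the tangent lines
$\ell_b(x)=b^p+pb^{p-1}(x-b)$, $b>0$, of the function $x^p$. The value
$$\ell_b(-1)=(1-p)b^p-pb^{p-1}$$
increases strictly with $b$ from $-\infty$ to $\infty$, so it equals $1$ at
exactly one point $b=r$. Multiplying the equation $\ell_r(-1)=1$ by $r^{1-p}$
turns it into \eqref{alpha}, with $\alpha_p=r^{1-p}$. Since
$\ell_q(-1)=q^{p-1}(q-1)$, we have $q\geq r$ if and only if $q-1\geq q^{1-p}$.
Taking logarithms, this means that $q>1$ and
$\log q\geq\sum_{n\geq1}(1+q)q^{-n}/n$. On $(1,\infty)$ the left side increases
from $0$ to $\infty$ and the right side decreases from $\infty$ to $1$. Hence
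$p_0$ is well defined, and $q\geq r$ if and only if $p\leq p_0$.

Put $\beta=q\vee r$ and $\ell=\ell_\beta$. Then $\ell(q)=q^p$ if $\beta=q$, and
$\ell(q)=1+pr^{p-1}(q+1)=1+r^{p-1}$ if $\beta=r$. In both cases $\ell(q)=C_p^p$.

Now, $|x|^p\leq\ell(x)$ for all $x\geq-1$. This follows from concavity for
$x\geq0$, and from $|x|^p\leq1\leq\ell(-1)\leq\ell(x)$ for $-1\leq x\leq0$.
Taking $x=X_t/A_t$, we get
$$ |X_t|^p\leq \ell(-1)A_t^p+p\beta^{p-1}\,Y_tA_t^{p-1}.$$
With $0^{p-1}=\infty$, this also holds when $A_t=0$, since then $X_t=Y_t$.
Lemma \ref{key} with $\varphi(a)=a^{p-1}$ gives
$\E\,[Y_tA_t^{p-1}]\leq(q+1)\E A_t^p$. Therefore
$\E|X_t|^p\leq\ell(q)\,\E A_t^p$, and \eqref{main1} follows. \qed

\subsection{Proof of \eqref{main2} and \eqref{main3}}
Fix $t,\gamma,\lambda>0$ and apply Lemma \ref{key} with
$$ T=t\wedge\inf\{s:X_s>\lambda\},\qquad
\varphi(a)=\frac{1_{\{\gamma a<\lambda\}}}{\lambda+a}.$$
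On the event $\{\gamma A_t<\lambda<M_t^+\}$ we have $Y_T\geq\lambda+A_T$ and
$\gamma A_T<\lambda$, so $Y_T\varphi(A_T)\geq1$. Since $A_T\leq A_t$, we obtain
\begin{equation}\label{tail}
\Pro(\gamma A_t<\lambda<M_t^+)\leq
\E\int_0^{A_t}\frac{1_{\{\gamma a<\lambda\}}}{\lambda+a}\dd a .
\end{equation}
By Fubini's theorem and the substitution $\lambda=as$,
\begin{align*}
\E(M_t^+\vee\gamma A_t)^p
&=\gamma^p\,\E A_t^p+\int_0^\infty p\lambda^{p-1}\,
   \Pro(\gamma A_t<\lambda<M_t^+)\dd\lambda\\
&\leq\gamma^p\,\E A_t^p+\E\int_0^{A_t}pa^{p-1}\dd a
   \int_\gamma^\infty\frac{s^{p-1}}{1+s}\dd s
=K(\gamma)\,\E A_t^p .
\end{align*}
The choice $\gamma=q$ gives \eqref{main2}. Since $M_t=M_t^+\vee A_t$, the choice
$\gamma=q\vee1$ gives \eqref{main3}. \qed

\section{Sharpness}\label{sharp}

Let $B$ be a standard Brownian motion with $B_0=0$, and let $A$, $Y$ and
$\sigma_a$ now be built from $B$. For $b\geq q$ and $\e>0$, put
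$k=1/(1+b)\leq p$ and
$$ \tau=\sigma_1\wedge\inf\{t:kY_t=A_t+\e\}.$$
Then $\tau$ is finite almost surely, and $-1\leq B_t\leq(1+\e)/k$ for
$t\leq\tau$. Moreover,
\begin{equation}\label{end}
B_\tau\geq bA_\tau\ \text{ on }\{A_\tau<1\},\qquad
B_\tau=-1\ \text{ on }\{A_\tau=1\}.
\end{equation}
All we need to know is how $\E A_\tau^p$ is divided between these two events.

\begin{lemma}\label{law}
For $0<a\leq1$ we have $\Pro(A_\tau\geq a)=\e^k/(a+\e)^k$. Consequently,
$A_\tau>0$ almost surely and
$$ \theta_\e:=\frac{\E\,[A_\tau^p1_{\{A_\tau<1\}}]}{\E A_\tau^p}
\longrightarrow\frac kp\qquad\text{as }\e\downarrow0 .$$
\end{lemma}

\begin{proof}
Apply the equality case of Lemma \ref{key} to $(B_{\tau\wedge t})_{t\geq0}$,
with $T=\tau\wedge\sigma_a$ and $\varphi(x)=k(x+\e)^{k-1}$. It reads
$$ \E\big[(A_T+\e)^k-kY_T(A_T+\e)^{k-1}\big]=\e^k .$$
If $A_\tau<a$, then $kY_T=A_T+\e$ and the expression in brackets vanishes.
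Otherwise $A_T=a$ and $Y_T=0$, so it equals $(a+\e)^k$. This is the first claim.
By monotone convergence,
$$ \frac1{1-\theta_\e}=\frac{\E A_\tau^p}{\Pro(A_\tau=1)}
=\int_0^1pa^{p-1}\Big(\frac{1+\e}{a+\e}\Big)^k\dd a
\longrightarrow\int_0^1pa^{p-k-1}\dd a=\frac1{1-k/p},$$
where the limit is $\infty$ if $k=p$.
\end{proof}

\subsection{Optimality of $C_p$ in \eqref{main1}}
Take $b=\beta=q\vee r$ and $X_t=B_{\tau\wedge t}$. By bounded convergence,
\eqref{end} and Lemma \ref{law},
$$ \frac{\|X\|_p^p}{\|M^-\|_p^p}\geq\frac{\E|B_\tau|^p}{\E A_\tau^p}
\geq1-\theta_\e+\theta_\e\beta^p
\longrightarrow1+\frac{\beta^p-1}{p(1+\beta)}\qquad\text{as }\e\downarrow0 .$$
If $\beta=q$, the limit is $q^p$. If $\beta=r$, it is $1+r^{p-1}$, because
$\ell_r(-1)=1$ says that $r^p-1=pr^{p-1}(1+r)$. In both cases the limit is
$C_p^p$. \qed

\subsection{Optimality of $c_p$ in \eqref{main2} and of $\mathfrak c_p$ in
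\eqref{main3}}\label{last}
Take $b=q$, so that $k=p$ and $\theta_\e\to1$. After time $\tau$, let the
Brownian motion run until it returns to its minimum:
$$ \eta=\inf\{t\geq\tau:B_t=-A_\tau\},\qquad X_t=B_{\eta\wedge t}.$$
Then $\eta$ is finite almost surely and $\|M^-\|_p^p=\E A_\tau^p$. Recall that
Brownian motion started at $x\in[u,v]$ reaches $v$ before $u$ with probability
$(x-u)/(v-u)$. Hence, by the strong Markov property and \eqref{end}, on
$\{A_\tau<1\}$ we have
$$ \Pro(M_\eta^+\geq sA_\tau\mid\F_\tau)\geq
1\wedge\frac{B_\tau+A_\tau}{(1+s)A_\tau}\geq\frac1{p(1+s)},\qquad s>q .$$
Let $(Z,\gamma)$ be either $(M_\eta^+,q)$ or $(M_\eta,q\vee1)$. On
$\{A_\tau<1\}$ we have $Z\geq M_\eta^+\vee\gamma A_\tau$, again by \eqref{end},
and so on this event
$$ \E(Z^p\mid\F_\tau)\geq
A_\tau^p\Big(\gamma^p+\int_\gamma^\infty\frac{ps^{p-1}}{p(1+s)}\dd s\Big)
=K(\gamma)A_\tau^p .$$
Thus $\E Z^p\geq\theta_\e K(\gamma)\|M^-\|_p^p$. Letting $\e\downarrow0$ shows
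that neither $c_p$ nor $\mathfrak c_p$ can be decreased. \qed

\end{document}
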